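\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\stot}{\sigma_{\rm tot}}
\newcommand{\sD}{\sigma_{\rm D}}
\newtheorem{result}{Result}

\begin{document}

\title{Multi-gap diffraction: from two gaps to any number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At the Tevatron, a second rapidity gap was found to be much less suppressed than the first, and a reduction factor $k^n$ was proposed for $n$ gaps. Here, multi-gap cross sections are studied for all $n$ in two unitary parton cascades, which have two transverse dimensions and include all pomeron loops. In both, the fraction of events with a gap vanishes as $Y=\ln(s/s_0)$ grows, while the mean number of gaps in such events diverges. No law $k^n$ with fixed $k<1$ can therefore hold in them. In the second cascade the exponents are determined. The first gap costs a factor of order $Y^{-2/3}$, the cross section for at least $n$ gaps is of order $Y^{4/3}$ for every $n$, and its ratio to the one-gap cross section is at least a constant times $n^{-1/2}$. The results are asymptotic and are proved within these models.
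\end{abstract}

\section{Introduction}

Diffractive events are recognized by rapidity gaps, and the rate of events with several gaps tests how gaps are formed. At $\sqrt s=1.8$~TeV, CDF measured two ratios of two-gap to one-gap rates~\cite{cdf}: $0.246\pm0.001\pm0.042$ for a central gap in single diffraction, and $0.194\pm0.001\pm0.012$ for double pomeron exchange. The review~\cite{source} concludes that the second gap is less suppressed than the first, and that diffraction factorizes into a gap probability and a total cross section. It also quotes the renormalization model~\cite{goulianos}, in which the energy-dependent suppression is applied once and each gap brings a constant factor $k$. The resulting $k^n$ law was left untested for $n>2$.

Here the question is answered for all $n$ in models where unitarity follows from the dynamics. The energy-dependent suppression is indeed paid only once, but the $k^n$ law fails.

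\section{Rapidity gap formation}

Unscreened multi-gap cross sections violate unitarity~\cite{fk}. Absorption by a black disc has been argued to cure this~\cite{kmr}. It has also been argued that eikonal screening is insufficient, and modified vertices have been proposed that suppress each gap by a power of $\ln s$~\cite{mt}. Large classes of enhanced diagrams with gaps were resummed in~\cite{ostap}. For one gap, all pomeron loops have been included numerically~\cite{kb}, and large loops analytically~\cite{cgl}. The edge of the disc, where diffraction takes place, has been treated as a noisy front~\cite{pesch} whose width was estimated to grow as $\sqrt Y$~\cite{kancheli}. To my knowledge, the dependence on the number of gaps has not been obtained with all loops included.

\subsection{The cascades}

Reggeon field theory with loops can be represented by partons that split and recombine~\cite{rd}. Two cascades of this kind are used, with no spontaneous loss of partons. The emission rate fixes the unit of rapidity, and $0\le y\le Y$.

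In the \emph{lattice cascade} the transverse plane is $\mathbb Z^2$. Each ordered pair of neighbouring sites carries an independent Poisson process of emissions, of rate 1 in $y$. A parton path may stay on its site or follow an emission.

In the \emph{layered cascade} the transverse position is $(x,j)\in\mathbb R\times\mathbb Z$. A path moves along a layer with $|dx/dy|\le1$. It may jump from layer $j$ to layer $j\pm1$ at the points of independent Poisson processes of density $1/2$ in $(x,y)$, one for each ordered pair of adjacent layers.

In both cases the eigenamplitude is $T(b)=1$ if a path joins the projectile at $(0,0)$ to the target at $(b,Y)$, and $T(b)=0$ otherwise. Paths split and merge any number of times. At rapidity $y$, let $A_y$ be the set reached from the projectile and $B_y$ the set from which the target is reached. These are independent cascades of ages $y$ and $Y-y$, and $T=1$ exactly when they overlap. The amplitude is thus frame independent.

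The Good--Walker formulae~\cite{gw} for the total and the inelastic diffractive cross sections are
\begin{equation}
\stot=2a(Y),\qquad a(Y)=\int d^2b\,\av{T},\qquad
\sD=\int d^2b\,\bigl(\av{T^2}-\av{T}^2\bigr),
\end{equation}
where discrete coordinates are summed. For an open rapidity window $I$, let $\bar T_I$ be the average of $T$ over the emissions in $I$ alone. The cross section for leaving $I$ empty, including elastic scattering, is $\int d^2b\,\av{\bar T_I^2}$. This is the usual one-gap prescription for parton cascades~\cite{onegap}. Since $T^2=T$, the cross section for diffractive events with a particle in $I$ is
\begin{equation}\label{D}
D(I)=\int d^2b\,\av{\bar T_I(1-\bar T_I)} .
\end{equation}

Let $S\subset(0,Y)$ be the finite, non-empty set of rapidities produced in a diffractive event. \emph{The only assumption about final states is that $S$ has a positive distribution $d\sigma$, of total weight $\sD$, that reproduces Eq.~(\ref{D}).} No multi-gap formula is assumed.

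Such a distribution exists. Expand $T$ in the Wiener--It\^o (Fock) basis of the Poisson emissions, and take $S$ to be the rapidities of the quanta. Averaging over $I$ is the orthogonal projection on states with no quantum in $I$, which gives Eq.~(\ref{D}). This is the spectral sample of probability theory~\cite{spectral}, from which the idea of counting occupied bins is also borrowed.

\subsection{Rates for any number of gaps}

The gaps of an event are the components of $[0,Y]\setminus S$, including those next to the beams. Let $N_\ell$ be the number of gaps of length at least $\ell$, and let $\sigma_n(\ell)$ be the cross section for $N_\ell\ge n$. The inclusive gap cross section is
\begin{equation}
G(\ell)=\sum_{n\ge1}\sigma_n(\ell)=\int N_\ell\,d\sigma .
\end{equation}
Even a weak form of the $k^n$ law, $\sigma_n\le Ck^n\sD$ with $k<1$ and $C$ independent of $n$ and $Y$, makes the mean number of gaps $G/\sD$ bounded.

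Below, $c$ and $C$ are positive constants that may change from line to line.

\begin{result}[lattice cascade]
As $Y\to\infty$, $\sD/\stot\to0$. For every $\ell>0$ there is a constant $c=c(\ell)$ such that
\begin{equation}\label{R1}
G(\ell)\ge c\,\stot
\end{equation}
for large $Y$. Hence $G/\sD\to\infty$, and the $k^n$ law fails for every $k<1$. For each fixed $n$ and large $Y$, one also has $\sigma_n(\ell)\ge cY$, with $c$ independent of $n$.
\end{result}

\begin{result}[layered cascade]
As $Y\to\infty$,
\begin{equation}\label{R2a}
\stot\simeq2\pi Y^2,\qquad \sD\simeq\gamma Y^{4/3},\qquad
\gamma=2^{-1/3}\av{|\chi-\chi'|}\int_{-1}^1(1-u^2)^{1/6}du ,
\end{equation}
where $\chi,\chi'$ are independent GUE Tracy--Widom variables. For large $Y$, with constants independent of $Y$, $\ell$ and $n$,
\begin{align}
c\,\ell^{-2/3}\le G(\ell)/\stot&\le C\,\ell^{-2/3} &&(1\le\ell\le cY),\label{R2b}\\
1-C(\ell/Y)^{1/3}\le\sigma_1(\ell)/\sD&\le1 &&(1\le\ell\le Y),\label{R2c}\\
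c\,n^{-1/2}\le\sigma_n(\ell)/\sD&\le1 &&(1\le\ell\le cYn^{-3/2}).\label{R2d}
\end{align}
Moreover, any prescribed windows of total length $\ell$ are all empty in a fraction at least $1-C\ell Y^{-1/3}$ of the diffractive events.
\end{result}

\section{Gap counting}

Divide $[0,Y]$ into $m$ equal bins $I_1,\dots,I_m$, and let $\beta_m$ be the number of occupied bins. Its integral is fixed by the one-gap formula:
\begin{equation}
H_m\equiv\int\beta_m\,d\sigma=\sum_{i=1}^mD(I_i).
\end{equation}

For $I=(y_1,y_2)$, one has $\bar T_I=1$ whenever $A_{y_1}$ and $B_{y_2}$ already overlap. The ages of these two cascades add up to $Y-|I|$, so
\begin{equation}\label{triv}
D(I)\le a(Y)-a(Y-|I|).
\end{equation}
In particular, particles fall on bin boundaries with zero cross section.

The following inequalities hold, with $K$ any positive integer:
\begin{align}
G(\ell)&\le H_m+\sD &&\text{if } Y/m\le\ell,\label{c1}\\
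G(\ell)&\ge\tfrac12\left(H_m-H_{Km}/K\right) &&\text{if } Y/(Km)\ge\ell,\label{c2}\\
\sD-\sigma_1(\ell)&\le H_m/m &&\text{if } Y/m\ge\ell,\label{c3}\\
G(\ell)&\le(n-1)\sD+(Y/\ell)\,\sigma_n(\ell).\label{c4}
\end{align}
For (\ref{c1}), every gap except the last ends on a particle, and different gaps of length at least $\ell$ end in different bins.

For (\ref{c2}), divide each bin into $K$ sub-bins. At most $\beta_{Km}/K$ bins have all their sub-bins occupied. Hence at least $\beta_m-\beta_{Km}/K$ occupied bins contain an empty sub-bin, which lies in a gap of length at least $\ell$. A gap meets at most two occupied bins.

For (\ref{c3}), an event with $N_\ell=0$ has $\beta_m=m$. Finally, (\ref{c4}) follows from $N_\ell\le Y/\ell$.

\section{Gaps in the lattice cascade}

The process $A_y$ is Richardson's growth model. In law, $A_y=\{z:\theta_z\le y\}$, where $\theta_z$ is the shortest passage time from the origin when the edges carry independent exponential times of mean 1. The shape theorem~\cite{shape} states that there is a convex body $\mathcal B$ such that, for each $\epsilon>0$ and with probability tending to one, $A_Y$ contains all sites of $(1-\epsilon)Y\mathcal B$ and none outside $(1+\epsilon)Y\mathcal B$.

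There are at most $4^\nu$ self-avoiding paths of $\nu$ steps. The passage time of each has density at most $Y^{\nu-1}/(\nu-1)!$ on $[0,Y]$. Since $12>4e$,
\begin{equation}\label{paths}
\sum_{\nu>12Y}\nu\,4^\nu\frac{Y^{\nu-1}}{(\nu-1)!}\le Ce^{-cY}.
\end{equation}
Distant sites are therefore negligible, and the shape theorem gives $a(Y)\simeq|\mathcal B|Y^2$ and $\sD=o(Y^2)$.

The derivative $a'(Y)$ is the mean number of boundary edges of $A_Y$. A set of $v$ sites has at least $4\sqrt v$ boundary edges, and each boundary edge is lost at a rate of at most 4. Thus, for large $Y$,
\begin{equation}\label{aprime}
a'(Y)\ge cY,\qquad a(Y)-a(Y-\ell)\le\ell e^{4\ell}a'(Y).
\end{equation}
In the rest of this section, constants may depend on $\ell$.

\paragraph{Density of gaps.}
Take $I=(y-\ell,y)$, $A=A_{y-\ell}$ and $B=B_y$. Then $\bar T_I$ is the probability that $A$, evolved through $I$, meets $B$. For an edge $e=(z,z')$ with $z\notin B$ and $z'\in B$, define
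\[
q_e=P(z\in A_y,\ A_y\cap B=\emptyset\mid A,B).
\]
The target cascade grows through $e$ at rate 1, and this raises $\bar T_I$ by $q_e$. Differentiating $a$ with respect to the age of $B$ gives
\begin{equation}\label{lin}
\sum_b\Bigl\langle\sum_eq_e\Bigr\rangle=a'(Y)\qquad\text{for every }y.
\end{equation}

Extending the window to $y+dy$ averages $\bar T_I$ over the last step of the target cascade. By Eq.~(\ref{D}), $D$ increases by the variance of that step, $dy\sum_b\av{\sum_eq_e^2}$. This increase is the cross section for $I$ to be empty and $(y,y+dy)$ to be occupied, in which case a gap of length at least $\ell$ ends in $dy$. Hence
\begin{equation}\label{quad}
G(\ell)\ge\int_\ell^Ydy\sum_b\Bigl\langle\sum_eq_e^2\Bigr\rangle .
\end{equation}
It remains to show that the sum (\ref{lin}) is not spread over many small $q_e$.

\paragraph{Distant edges.}
Put $K=\lceil48\ell\rceil$. Call $e$ \emph{near} if $z$ is within $K$ lattice steps of $A$, and \emph{distant} otherwise.

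In the passage-time representation, the residual edge times given the growth up to $y$ are again independent exponentials. A cluster grown from $b$ with these times evolves like the target cascade until it touches $A_y$. The term $q_e$ in (\ref{lin}) is therefore the probability density for $\theta_b=Y$ with the fastest path to $b$ leaving $A_y$ through $e$.

If $e$ is distant, that path has made more than $K$ steps between $y-\ell$ and $y$. For a path of $\nu$ steps, this can happen on a set of $y$ of measure at most $\nu\ell/K$. By (\ref{paths}), distant edges contribute at most $(12\ell/K)Ya'(Y)+o(1)$ to the integral of (\ref{lin}) over $y$. With $Q=\sum_{e\ \rm near}q_e$, it follows that for large $Y$
\begin{equation}\label{Q}
\int_\ell^Ydy\sum_b\av{Q}\ge\tfrac12Ya'(Y).
\end{equation}

\paragraph{Near edges.}
Suppose there are $M\ge1$ near edges. Each gives a path of at most $K+1$ steps from $A$ to $B$, and at least $cM$ of these paths can be chosen disjoint. They are traversed within $I$ independently, each with probability at least $c$. Thus $q_e\le1-\bar T_I\le e^{-cM}$, and $MQ\le M^2e^{-cM}\le C$. The Cauchy--Schwarz inequality then gives
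\begin{equation}\label{cube}
\sum_eq_e^2\ge Q^2/M\ge cQ^3 .
\end{equation}

If $Q>0$, then $A\cap B=\emptyset$ and $\bar T_I\ge c$. Using (\ref{aprime}),
\begin{equation}\label{supp}
\sum_bP(Q>0)\le C\sum_b\av{\bar T_I\,\mathbf 1_{A\cap B=\emptyset}}
=C\,[a(Y)-a(Y-\ell)]\le Ca'(Y).
\end{equation}
H\"older's inequality and Eqs.~(\ref{quad})--(\ref{supp}) now give
\[
G(\ell)\ge c\int_\ell^Y dy\sum_b\av{Q^3}\ge c\,\frac{[Ya'(Y)]^3}{[Ya'(Y)]^2}\ge cY^2 .
\]
This is Eq.~(\ref{R1}). Inserting it in (\ref{c4}), with $\sD=o(Y^2)$, gives $\sigma_n\ge cY$ and completes the proof of Result~1.

In conclusion, absorption makes events with gaps rare, but the number of gaps per collision stays bounded away from zero.

\section{Edge of the black disc}

\subsection{Reduction to longest chains}

In the layered cascade, the occupied layers at $|x|\le y$ form an interval $-h^-(x,y)\le j\le h^+(x,y)$, because a path can always omit jumps. The steps of each height profile spread at unit speed, and the height is raised by one at rate $1/2$ per unit length. This is the polynuclear growth model~\cite{png}, whose evolution can be represented as follows.

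Take one Poisson process of density $1/2$ in the whole $(x,y)$ plane. Call two points $p,q$ \emph{ordered} if $q-p=(\Delta x,\Delta y)$ has $|\Delta x|\le\Delta y$. Let $L(p,q)$ be the largest number of Poisson points in an ordered chain from $p$ to $q$. The Markov evolution of either height is
\begin{equation}\label{var}
h(x,y')=\max_u\bigl[h(u,y)+L\bigl((u,y),(x,y')\bigr)\bigr],
\end{equation}
and $h(x,Y)$ has the law of $X=L((0,0),(x,Y))$.

Lorentz transformations of this auxiliary plane preserve area and order. The law of $L(p,q)$ therefore depends only on $\tau(p,q)=\sqrt{\Delta y^2-\Delta x^2}$. It is that of $L_\tau$, the longest increasing sequence among a Poisson number of uniform points in a square, with mean number $\tau^2/4$. Two published results on $L_\tau$ are used.

First~\cite{bdj}, $(L_\tau-\tau)/(\tau/2)^{1/3}$ converges in law and in moments to $\chi$, whose support is unbounded above. With the trivial bound at small $\tau$, this gives
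\begin{equation}\label{F1}
\av{|L_\tau-\tau|}\le C\tau^{1/3}\qquad\text{for all }\tau\ge0 .
\end{equation}

Second~\cite{sepp}, for $\alpha\ge1$,
\[
-\tau^{-1}\ln P(L_\tau\ge\alpha\tau)\to J(\alpha)=2\alpha\,{\rm arccosh}\,\alpha-2\sqrt{\alpha^2-1}
=\sup_{\lambda\ge0}\,(2\lambda\alpha-2\sinh\lambda).
\]
Joining independent chains end to end shows that $P(L_\tau\ge\alpha\tau)\le e^{-\tau J(\alpha)}$ for every $\tau$. For $0<\lambda\le1$ and $z\ge0$, it follows that $P(L_\tau-\tau\ge z)\le e^{-2\lambda z+\tau\lambda^3/2}$. Writing $f_+=\max(f,0)$ and integrating,
\begin{equation}\label{F2}
\av{e^{\lambda(L_\tau-\tau)_+}}\le2e^{\tau\lambda^3/2}.
\end{equation}

Put $R=\sqrt{Y^2-x^2}$, and let $L'_R$ be an independent copy of $L_R$. Summing over layers gives
\begin{equation}\label{area}
a(Y)=\int_{-Y}^Ydx\,\bigl(1+2\av{L_R}\bigr),\qquad
\sD=\int_{-Y}^Ydx\,\av{|L_R-L'_R|}.
\end{equation}
Equation~(\ref{R2a}) follows by dominated convergence. The black disc is circular, with radius $Y$ and an edge of width of order $Y^{1/3}$.

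To express $D(I)$, let $T'$ be the amplitude after the emissions in $I$ are replaced by an independent copy. Then $\av{\bar T_I(1-\bar T_I)}=\av{\max(T,T')}-\av T$. Now $\max(T,T')$ is obtained by evolving two independent copies through $I$ from a common state, taking their union, and evolving that union up to $Y$. Its law depends only on the Markov evolution, so the representation (\ref{var}) may be used.

Let $X_i$ be the value of $X$ after the Poisson points in the strip $y\in I_i$ are resampled. By (\ref{var}), the union evolves into the height $\max(X,X_i)$. Since $X$ and $X_i$ are exchangeable, adding the two halves of the disc gives
\begin{equation}\label{HX}
H_m=\int_{-Y}^Ydx\sum_{i=1}^m\av{|X-X_i|}.
\end{equation}

\subsection{Resampling a rapidity strip}

Put $r=R/m$. The estimate needed, with absolute constants $c$, $C$ and $r_1$, is
\begin{equation}\label{key}
\sum_i\av{|X-X_i|}\le Cmr^{1/3}\quad\text{for all }r,\qquad
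\sum_i\av{|X-X_i|}\ge cmr^{1/3}\quad\text{for }r\ge r_1 .
\end{equation}
For the continuum limit, the directed landscape, the same exponent is known for the mean square change~\cite{himwich}; see also~\cite{dsv}. Here the first moment is needed before the limit and uniformly in $x$, so a direct proof is given. It uses coarse graining of the kind developed in~\cite{bss}.

Transform to coordinates $(\xi,t)$ in which the end point is $(0,R)$. The strip boundaries become the lines $\Lambda_i:\ t+v\xi=ir$, with $|v|<1$. For an ordered pair $u\in\Lambda_{i-1}$, $u'\in\Lambda_i$, write $u'-u=(z,\Delta t)$, so that $\Delta t=r-vz$. Define
\begin{equation}\label{kappa}
\kappa(u,u')=\Delta t-\tau(u,u')\ge\frac{z^2}{2\Delta t}\ge\frac{z^2}{2(r+|z|)} .
\end{equation}

\paragraph{Step 1: a bound for all paths.}
Let $W$ be the supremum of
\[
\sum_{i=1}^m\bigl[(L-\tau)_+-\kappa/2\bigr](u_{i-1},u_i)
\]
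over ordered sequences $u_i\in\Lambda_i$ that start at the origin. The claim is that, for $r$ above an absolute constant $r_0$,
\begin{equation}\label{W}
\av W\le Cmr^{1/3}.
\end{equation}

Cut each line into segments at the multiples of $w=r^{2/3}$ in $\xi$. Take a segment of $\Lambda_{i-1}$ and a segment of $\Lambda_i$, whose left ends $\bar u,\bar u'$ differ by $jw$ in $\xi$. Let $r^{1/3}Z_j$ be the supremum of $(L-\tau)_+-\kappa/2$ over ordered pairs $u,u'$ in these segments, or $-\infty$ if there are none. Its law does not depend on $i$ or on the first segment. There are two cases.

\emph{Case $|j|w\le r/4$.} Put $d=\bar u'-\bar u$, $p=\bar u-d$ and $q=\bar u'+d$. The vector $d$ has $t$ component between $3r/4$ and $5r/4$, and $|\xi|/t\le1/3$. The vectors $u-p$, $u'-u$ and $q-u'$ differ from $d$ by $O(w)$ and add up to $3d$. In a Taylor expansion of $\tau$ about $d$ the linear terms cancel, and the second derivatives are $O(1/r)$. Since $w^2/r=r^{1/3}$,
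\[
\tau(p,u)+\tau(u,u')+\tau(u',q)\ge\tau(p,q)-Cr^{1/3}.
\]
Also $L(p,q)\ge L(p,u)+L(u,u')+L(u',q)$, where the first and last terms depend only on points outside the strip. Average over those points and use (\ref{F1}). For all $u,u'$ at once,
\[
(L-\tau)_+(u,u')\le\av{(L-\tau)_+(p,q)}_{\rm outside}+Cr^{1/3}.
\]
By (\ref{kappa}), $\kappa\ge\frac13(|j|-1)_+^2r^{1/3}$. Jensen's inequality and (\ref{F2}), with $\lambda=r^{-1/3}$ and $\tau(p,q)\le4r$, then give
\[
\av{e^{Z_j}}\le Ce^{-(|j|-1)_+^2/6}.
\]

\emph{Case $\zeta\equiv|j|w>r/4$.} For large $r$ one has $|z|\ge\zeta/2$, so $\kappa\ge\zeta/36$. Put $p=\bar u-(0,2w)$ and $q=\bar u'+(0,2w)$. Every chain from $u$ to $u'$ is also a chain from $p$ to $q$. The vectors $q-p$ and $u'-u$ have components of size $O(\zeta)$ that differ by at most $5w$. Hence
\[
|\tau(p,q)-\tau(u,u')|\le C\sqrt{w\zeta}\le C\zeta r^{-1/6}.
\]
Equation~(\ref{F2}) with $\lambda=r^{-1/3}$ gives, for large $r$,
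\[
\av{e^{Z_j}}\le2\exp\Bigl(\frac{C\zeta}{r}+\frac{C\zeta}{r^{1/2}}-\frac{\zeta}{72\,r^{1/3}}\Bigr)\le2e^{-|j|r^{1/3}/100}.
\]

Together, the two cases give $\sum_j\av{e^{Z_j}}\le C$. Bound $\exp(W/r^{1/3})$ by a sum over all sequences of segments. Different strips are independent, so $\av{\exp(W/r^{1/3})}\le C^m$. Jensen's inequality gives (\ref{W}).

\paragraph{Step 2: the longest chain.}
Choose a longest chain for $X$ by a fixed rule, and join its points and the two end points by straight lines. Let $p_i$ be the crossing of this path with $\Lambda_i$. Write $L_i$, $\tau_i$ and $\kappa_i$ for the values on $(p_{i-1},p_i)$. Then $\sum L_i=X$ and $\sum\kappa_i=R-\sum\tau_i$. Define the finite quantities
\[
U=\sum_i\av{(L_i-\tau_i)_+},\qquad V=\sum_i\av{\kappa_i}.
\]
The definition of $W$ gives $U\le\av W+V/2$. Equation~(\ref{F1}) gives $V\le R-\av X+U\le CR^{1/3}+U$. Since $R^{1/3}\le mr^{1/3}$,
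\begin{equation}\label{UV}
U,\ V\le Cmr^{1/3}\qquad(r\ge r_0).
\end{equation}

\paragraph{Step 3: the upper bound.}
Let $L_i'$ be the length of the longest chain from $p_{i-1}$ to $p_i$ among the resampled points. Given the original points, it has the law of $L_{\tau_i}$. Replacing one piece of the chain shows that $X_i\ge X-L_i+L'_i$. By exchangeability,
\begin{equation}\label{sand}
2\av{(L_i'-L_i)_+}\le\av{|X-X_i|}\le2\av{(L_i-L_i')_+}.
\end{equation}
By (\ref{F1}), the sum of the right-hand sides is at most $2U+C\sum_i\langle\tau_i^{1/3}\rangle$. Concavity and $\sum\tau_i\le R$ give $\sum\tau_i^{1/3}\le mr^{1/3}$. This proves the upper bound in (\ref{key}) for $r\ge r_0$. For $r<r_0$, the same sum is at most $2\av X\le2R+CR^{1/3}\le Cmr^{1/3}$.

\paragraph{Step 4: the lower bound.}
Call strip $i$ \emph{good} if $\tau_i\ge r/2$ and $L_i\le\tau_i+K_0r^{1/3}$. If $\tau_i<r/2$, then $\kappa_i\ge r/24$. Indeed, either $\Delta t\ge3r/4$, or $|z|>r/4$ and (\ref{kappa}) applies. The mean number of strips that are not good is therefore at most
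\[
24V/r+U/(K_0r^{1/3}).
\]
By (\ref{UV}), this is below $m/2$ for a large constant $K_0$ and large $r$.

In a good strip with $r$ large, the Tracy--Widom limit shows that $L_i'\ge\tau_i+(K_0+1)r^{1/3}$ with conditional probability at least $c$. In that case $L_i'-L_i\ge r^{1/3}$. The left inequality in (\ref{sand}) completes the proof of (\ref{key}).

\medskip
In summary, inserting (\ref{key}) in (\ref{HX}), and keeping only $|x|\le Y/2$ for the lower bound,
\begin{equation}\label{H}
H_m\le C_1Y^{4/3}m^{2/3}\quad\text{for all }m,\qquad
H_m\ge c_1Y^{4/3}m^{2/3}\quad\text{for }Y/m\ge2r_1 .
\end{equation}
In this range, a diffractive event occupies on average of order $m^{2/3}$ of the $m$ bins.

\section{Multi-gap cross sections}

The rest of Result~2 follows by counting. Choose an integer $K\ge2r_1$ with $C_1K^{-1/3}\le c_1/2$. For $1\le\ell\le Y/K$, put $m=\lfloor Y/(K\ell)\rfloor$. Equations~(\ref{c2}) and (\ref{H}) give
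\[
G(\ell)\ge\tfrac14c_1Y^{4/3}m^{2/3}\ge cY^2\ell^{-2/3}.
\]
Equation~(\ref{c1}) with $m=\lceil Y/\ell\rceil$ gives the matching upper bound, which proves (\ref{R2b}). Equation~(\ref{c3}) with $m=\lfloor Y/\ell\rfloor$ proves (\ref{R2c}).

For $n$ gaps, put $\ell_n=\epsilon Yn^{-3/2}$ and suppose that $\ell_n\ge1$. For a small enough constant $\epsilon$, Eq.~(\ref{R2b}) gives $G(\ell_n)\ge c\,\epsilon^{-2/3}nY^{4/3}\ge2n\sD$. Then (\ref{c4}) gives
\[
\sigma_n(\ell_n)\ge n\sD\,\ell_n/Y=\epsilon\,n^{-1/2}\sD .
\]
Since $\sigma_n(\ell)$ does not increase with $\ell$, this proves (\ref{R2d}).

For prescribed windows, keep each Poisson point with probability $\rho^2$. This turns $L_\tau$ into $L_{\rho\tau}$ in law, and retains on average a fraction $\rho^2$ of a longest chain. Hence $\av{L_\tau}/\tau^2$ is non-increasing, and by (\ref{area}) so is $[a(Y)-2Y]/Y^3$. Equation~(\ref{triv}) then gives $D(I)\le CY|I|$. Summing over the windows and dividing by $\sD$ completes the proof of Result~2.

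In summary, for a fixed minimum gap length in the layered cascade:
\begin{enumerate}
\item[1)] The first gap is suppressed, with $\sigma_1/\stot\simeq(\gamma/2\pi)\,Y^{-2/3}$.
\item[2)] Further gaps bring no suppression that grows with energy. The bound $\sigma_n/\sigma_1\ge cn^{-1/2}$ holds up to $n$ of order $Y^{2/3}$. Among events with a gap next to one beam, the fraction that also has a gap next to the other tends to one.
\item[3)] The inclusive cross section $G$ equals $\stot\,\ell^{-2/3}$ up to bounded factors. The suppression in 1) is, up to such factors, the inverse of the mean number of gaps per diffractive event, which is of order $(Y/\ell)^{2/3}$.
\end{enumerate}

\section{Conclusions}

The pattern seen at the Tevatron, a strongly suppressed first gap and a less suppressed second one, has been derived in the layered cascade and extended to any number of gaps. No normalization of the gap probability was imposed. The $k^n$ law fails in both cascades, because gaps accumulate in the same rare events. In the layered cascade the $n$-gap rate falls no faster than a power of $n$. These conclusions hold for every description of the final state that agrees with the one-gap formula.

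The cascades are models of the soft pomeron and are not derived from QCD. The exponents are proved only for the layered one, and the exact dependence of $\sigma_n/\sigma_1$ on $n$ within the bounds (\ref{R2d}) remains open. The CDF ratios were measured at fixed momentum loss of the antiproton, and even the LHC is far from the black disc regime~\cite{kmr}, so no numerical comparison is claimed. The results do suggest what to measure: the mean number of gaps per diffractive event, which stays bounded under a $k^n$ law and grows without limit in both cascades.

\end{document}
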